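\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper, margin=1in]{geometry}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Nodal voids of positive density]{Nodal voids for a positive proportion of clamped plate eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every ellipse with axis ratio larger than $\sqrt2$, we find a fixed disk in which a positive proportion of all clamped plate eigenfunctions have no zero. The proportion is arbitrarily close to one for thin ellipses, and it cannot equal one on any smooth domain. This answers two questions of Enciso and Greilhuber.
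\end{abstract}

\maketitle

\section{Introduction}

The vibrations of a thin plate $D\subset\mathbb R^2$ with a clamped edge are governed by the eigenvalue problem
\begin{equation}\label{eq:plate}
\Delta^2u=k^4u\ \text{ in }D,\qquad u=\frac{\partial u}{\partial n}=0\ \text{ on }\partial D.
\end{equation}
We call $k>0$ the frequency. Throughout, $(u_j)$ is any real orthonormal basis of eigenfunctions, ordered by their frequencies $k_j$. By Weyl's law \cite{Ga}, the number of $k_j\le k$ is asymptotic to $|D|k^2/4\pi$.

For a vibrating membrane, every disk of radius $C/k$ meets the nodal set. Polterovich asked whether plates behave in the same way (see \cite[\S1.1]{KLM}). There is a good reason to expect so: Kuperman, Lin and Mangoubi \cite{KLM} proved that, away from the boundary, $u_j$ is exponentially close to a solution of the Helmholtz equation. Nevertheless, Enciso and Greilhuber \cite{EG} constructed a sequence of perturbations of the unit disk, each carrying an eigenfunction of high frequency with a macroscopic \emph{nodal void}, that is, a region free of zeros. Each of their domains is tuned to a single eigenfunction, and they asked what can happen on a fixed domain:
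\begin{enumerate}[label=(Q\arabic*)]
\item Can the nodal set fail to be dense for infinitely many eigenfunctions?
\item Does every open subset of every domain meet the nodal set of $u_j$ for a set of indices $j$ of density one?
\end{enumerate}
The first question is also recorded as open in \cite{KLM}.

We show that the answer to (Q1) is yes and the answer to (Q2) is no. No tuning is needed, since the examples are ellipses. For an ellipse $D$ with semiaxes $a>b$, draw a line through a uniformly random point of $D$ in a uniformly random direction. Let $\delta(D)$ be the probability that this line separates the foci and that the product of its distances to them exceeds $b^2$.

\begin{theorem}\label{thm:main}
Let $D$ be an ellipse with $a>\sqrt2\,b$. Then $\delta(D)>0$, and for every $\delta<\delta(D)$ there is a disk $K\subset D$ such that
\[
\liminf_{N\to\infty}\frac1N\,\#\{j\le N:\ u_j\text{ has no zero in }K\}\ge\delta .
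\]
Moreover, $\delta(D)\to1$ as $a/b\to\infty$.
\end{theorem}

The disk $K$ lies next to the segment joining a focus to the nearest vertex. The two assertions about $\delta(D)$ are elementary. Indeed, the projections of the uniform measure on $D$ are semicircle laws, which gives
\[
\delta(D)=\frac4{\pi^2}\int_0^{\pi/2}\big(\arcsin t+t\sqrt{1-t^2}\big)\,d\varphi,\qquad
t^2=\frac{\big((a^2-b^2)\sin^2\varphi-b^2\big)_+}{(a^2-b^2)\sin^2\varphi+b^2}.
\]
This is about $0.4$ for $a=2b$ and about $0.9$ for $a=10b$. A proportion arbitrarily close to one is the most that can occur:

\begin{theorem}\label{thm:sharp}
Let $D$ be any smooth bounded domain and let $K\subset D$ be open. The indices $j$ for which $u_j$ does not change sign in $K$ have upper density at most $1-|K|/|D|$.
\end{theorem}

The closest analogue of Theorem~\ref{thm:main} is due to Bruno and Galkowski \cite{BG}, who found common nodal voids for Steklov eigenfunctions on a dense family of analytic domains. For plates we start, as in \cite{EG}, from the splitting of $u$ into a Helmholtz component and a screened Poisson component, and look for a region where the second dominates. The new point is that this happens by itself for bouncing ball modes. Both components are exponentially small near the tips of the ellipse, but the screened Poisson component gets there along a shorter route. We do not know whether voids can persist when $a\le\sqrt2\,b$.

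Section~\ref{sec:ideas} sets up the problem and explains this mechanism. Sections~\ref{sec:mathieu}--\ref{sec:loc} supply the estimates, and Section~\ref{sec:final} finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. A lattice point lemma, which lets us treat every axis ratio without exception, is proved in Appendix~\ref{sec:app}.

\section{Proof of Theorem 1: Main ideas}\label{sec:ideas}

We write $h=1/k$, $L=\lceil\log^2k\rceil$ and $\langle t\rangle=\sqrt{1+t^2}$. All estimates are for large $k$. Constants may depend on $D$ and on the fixed auxiliary parameters.

\subsection{Reduction to the boundary}
Place the foci at $(\pm1,0)$ and use the coordinates $(x,y)=(\cosh\mu\cos\theta,\sinh\mu\sin\theta)$, in which the metric is $(\sinh^2\mu+\sin^2\theta)(d\mu^2+d\theta^2)$. Then $D=\{\mu<\mu_0\}$, $a=\cosh\mu_0$ and $b=\sinh\mu_0$, and our hypothesis reads $b<1$. The boundary points are $z_\theta=(a\cos\theta,b\sin\theta)$.

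For a solution of \eqref{eq:plate} put $v=\frac12(h^2\Delta u-u)$ and $w=\frac12(h^2\Delta u+u)$. Then $u=w-v$, $\Delta v=-k^2v$ and $\Delta w=k^2w$, and $v,w$ have the same Cauchy data on $\partial D$. With
\[
X=\sin^2\theta,\qquad P=-h^2\partial_\theta^2-X,\qquad Q=-h^2\partial_\theta^2+X,
\]
the equations become $h^2\partial_\mu^2v=(P-\sinh^2\mu)v$ and $h^2\partial_\mu^2w=(Q+\sinh^2\mu)w$. Both separate, but in different bases.

We work in one of the four symmetry classes, labelled by the parities $\epsilon_x,\epsilon_y\in\{0,1\}$ in $x$ and $y$, where $0$ means even. In this class let
\[
Pe_n=-E_ne_n,\qquad 1>E_0>E_1>\dots,
\]
with $e_n$ normalized in $L^2(0,\frac\pi2)$ and positive just to the right of $0$. Note that $2-E_n\asymp\langle hn\rangle^2$. Operators are identified with their matrices in this basis. Let $R_n$ be a real solution of $h^2R''+(\sinh^2\mu+E_n)R=0$ with parity $\epsilon_y$, scaled so that $A_n=R_n(\mu_0)$ and $B_n=hR_n'(\mu_0)$ satisfy $A_n^2+B_n^2\asymp1$. Then
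\[
v=\sum_nc_nR_n(\mu)e_n(\theta)
\]
with a rapidly decreasing sequence $c$. Let $\Lambda$ be the map $w|_{\partial D}\mapsto h\partial_\mu w|_{\partial D}$ for the equation $\Delta w=k^2w$. The clamped condition is
\[
Mc=0,\qquad M=\Lambda\operatorname{diag}(A_n)-\operatorname{diag}(B_n).
\]
We use the norms $\|c\|_{(r)}=\sup_n\langle hn\rangle^r|c_n|$.

\subsection{Action--angle variables}
Along a line traversed with unit momentum $\xi$, the quantity $E=\sin^2\theta-\xi_\theta^2=\xi_\mu^2-\sinh^2\mu$ is constant. It equals minus the product of the signed distances from the line to the foci. Let $\fm$ be the law of $E$ for the random line of the introduction. It is an absolutely continuous measure on $(-b^2,1)$, and $\delta(D)=\fm((b^2,1))$. The actions of the quarter ellipse are
\[
I(E)=\frac1\pi\int_0^{\pi/2}\!\sqrt{(\sin^2\theta-E)_+}\,d\theta,\qquad
J(E)=\frac1\pi\int_0^{\mu_0}\!\sqrt{(\sinh^2\mu+E)_+}\,d\mu .
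\]
Put $\Gamma=(I,J)$, $T=-I'$ and $\omega=\pi J'/T$. For $E\ne0$ these functions are analytic, and $T,J'>0$. Since action--angle variables preserve volume, for every Borel set $\cG$
\begin{equation}\label{eq:sector}
\text{area}\,\{t\Gamma(E):0<t<1,\ E\in\cG\}=\fm(\cG)\,|D|/16\pi .
\end{equation}

Let $\theta_E=\arcsin\sqrt{E_+}$. As $\theta$ runs over $[\theta_E,\frac\pi2]$, the angle $\phi=\frac1{2T}\int_{\theta_E}^\theta(\sin^2t-E)^{-1/2}dt$ runs over $[0,\pi]$. Let $X_E(\phi)$ be $\sin^2\theta$, regarded as an even $2\pi$-periodic function of $\phi$. To describe the forbidden region we set
\[
\psi_E(\theta)=\int_\theta^{\pi/2}\!\sqrt{(E-\sin^2t)_+}\,dt,\qquad s(E,\theta)=\frac{\partial_E\psi_E(\theta)}{T(E)} .
\]

\begin{lemma}\label{lem:elliptic}
Let $0<E<1$ and $0\le\theta<\theta_E$. In the strip $|\im\phi|<s(E,\theta)$ the function $X_E$ is holomorphic and takes no value in $(-\infty,\sin^2\theta]$.
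\end{lemma}

\begin{proof}
We have $(X_E')^2=16T^2X_E(1-X_E)(X_E-E)$. So $X_E$ is an even elliptic function of order two, with periods $2\pi$ and $2is_0$, where $s_0=s(E,0)$, and with its pole at $\pi+is_0$. Also $X_E(is(E,\theta))=\sin^2\theta$. The values in $(-\infty,\sin^2\theta]$ are taken on the path from $is(E,\theta)$ through $is_0$ to $\pi+is_0$. As the order is two, they are taken nowhere else, up to sign and periods.
\end{proof}

\subsection{A solvable model}\label{ssec:model}
Let $\lambda_E=\sqrt{b^2-E+2X_E}$ and $\sigma=\sqrt{b^2+E}$. Identify a sequence indexed by $j\in\mathbb Z$ with the Fourier series in $\phi$ having these coefficients. We shall see that near an index $n$, in the variable $j=m-n$, the matrix $M$ is close to
\[
M^0(E,\alpha)=\lambda_E(\phi)\cos(\alpha-j\omega)+\sigma\sin(\alpha-j\omega),
\]
with $E=E_n$ and a certain phase $\alpha=\alpha_n$. This is a Maryland model, and we solve it by the method of \cite{GFP,Si}.

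Fix small $\kappa,\gamma>0$. Let $\cE_+=[\kappa,1-\kappa]$, $\cE_-=[\kappa-b^2,-\kappa]$ and
\[
\cG=\{E\in\cE_+\cup\cE_-:\ |\sin j\omega(E)|\ge\gamma j^{-2}\text{ for all }j\ge1\}.
\]
The analytic function $\omega$ is nonconstant on both intervals (Lemma~\ref{lem:curve}), so the measure of $\cE_\pm\setminus\cG$ tends to $0$ with $\gamma$. Using an even cutoff in the variable $j^2\sin j\omega$, choose smooth functions $\iota_j(E)=O(j^2)$ that equal $1/\sin j\omega$ when $|\sin j\omega|\ge\gamma/2j^2$, and whose derivatives grow polynomially in $j$. Set $\iota_0=0$.

Write $\lambda_E\pm i\sigma=\varrho e^{\pm i\beta}$ with $\varrho>0$ and $0<\beta<\frac\pi2$, and let $\bar\beta(E)$ be the mean of $\beta$. Define
\[
\hat\chi_j=-\iota_j\hat\beta_j,\qquad \chi^\sharp(\phi)=\tfrac12\big(\chi(\phi+\omega)+\chi(\phi-\omega)\big),\qquad U=\varrho e^{\chi^\sharp},\qquad V=e^\chi .
\]
For $E\in\cG$ we have $\chi(\phi\pm\omega)=\chi^\sharp\mp i(\beta-\bar\beta)$. Since $2M^0=\varrho e^{i(\alpha-\beta)}e^{-ij\omega}+\varrho e^{-i(\alpha-\beta)}e^{ij\omega}$, and $e^{\pm ij\omega}$ translates $\phi$ by $\pm\omega$, we get
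\begin{equation}\label{eq:factor}
M^0(E,\alpha)=U\cos(\alpha-\bar\beta-j\omega)\,V^{-1}.
\end{equation}
If only $\dist(E,\cG)\le h^{1/2}$, then $\iota_j=1/\sin j\omega$ for $0<|j|\le k^{1/10}$, and \eqref{eq:factor} holds modulo $O(h^\infty)$ on rapidly decreasing sequences. For $E\in\cG$ and $\alpha=\bar\beta+\frac\pi2$ the kernel of $M^0$ contains $V$, and the corresponding boundary values are
\begin{equation}\label{eq:trace}
\sum_j\hat V_j\cos(\alpha-j\omega)e^{ij\phi}=-e^{\chi^\sharp}\sin\beta=-\sigma e^{\chi^\sharp}/\varrho .
\end{equation}

\subsection{Where the void comes from}
We first describe the mechanism informally. A mode with parameter $E>0$ decays along $\partial D$ like $e^{-k\psi_E}$. If $E>b^2$, the slope of $\psi_E$ with respect to arclength exceeds $1$ near the vertex. But $w$ spreads through the interior at a cost of only $e^{-k}$ per unit length. It therefore overtakes this decay, reaches the boundary near the vertex from the inside, and is larger inside than on the boundary. The size of $v$, in contrast, is roughly constant along the hyperbolas $\theta=\mathrm{const}$. So $w$ should dominate near the vertex.

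To make this precise we compare with a plane wave. A \emph{profile} is a function
\[
p(\theta)=-\tau\cdot\partial_\theta z_\theta=a\tau_1\sin\theta+b\tau_2\cos\theta,\qquad 0\le\theta\le\tfrac\pi2,
\]
where $\tau=(\tau_1,-\tau_2)$ is a unit vector with $\tau_1,\tau_2>0$. Clearly $0<p^2\le b^2+\sin^2\theta$. The functions $p^2\pm\sin^2\theta$ are affine in $(\cos2\theta,\sin2\theta)$ with a positive coefficient of $\sin2\theta$, so they first increase and then decrease. Hence for $0<E<1$
\[
\{\theta:\ p(\theta)^2+\sin^2\theta\ge E\}=[\vartheta(E),\tfrac\pi2],
\]
where $\vartheta$ is continuous and nondecreasing, $\vartheta(E)<\theta_E$, and
\begin{equation}\label{eq:vartheta}
E\le b^2+2\sin^2\vartheta(E).
\end{equation}
Define
\[
S(E)=s(E,\vartheta(E)),\qquad \Psi_E(\theta)=\int_\theta^{\pi/2}\min\Big(p(t),\sqrt{(E-\sin^2t)_+}\Big)\,dt .
\]
Thus $\Psi_E=\psi_E$ on $[\vartheta(E),\frac\pi2]$. We extend $\Psi_E$ to be even and $\pi$-periodic. The substitution $E=\varsigma^2+\sin^2\theta$ gives
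\begin{equation}\label{eq:area}
\int_{E'}^{E''}ST\,dE=\text{area}\,\{(\theta,\varsigma):\ 0<\varsigma<p(\theta),\ E'<\varsigma^2+\sin^2\theta<E''\}.
\end{equation}
By \eqref{eq:vartheta} and Lemma~\ref{lem:elliptic}, $\lambda_E$ is holomorphic with positive real part for $|\im\phi|<S(E)$. Consequently
\begin{equation}\label{eq:strip}
\varrho^{\pm1},\ \beta,\ \chi^\sharp,\ U^{\pm1},\ V^{\pm1}\text{ are holomorphic for }|\im\phi|<S(E).
\end{equation}
For each $\eta>0$ they are bounded on $|\im\phi|\le(1-\eta)S(E)$, uniformly in $E\in\cE_+$.

The next lemma compares the expected decay exponents of $w$ and $v$ at a point between the focus and the vertex.

\begin{lemma}\label{lem:geom}
Let $b^2<E<1$ and let $z_*=(x_*,0)$, where $1<x_*<a$ and $x_*^2>a^2\big(1-\frac12(E-b^2)\big)$. There is a profile for which $G(\theta)=\Psi_E(\theta)+|z_*-z_\theta|$ attains its minimum over $[0,\frac\pi2]$ only in $(\vartheta(E),\theta_E)$, and $\min G<\Psi_E(0)$.
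\end{lemma}

\begin{proof}
Let $\tau$ point from $z_{\theta_1}$ to the vertex $z_0$. The number $p(\theta_1)^2+\sin^2\theta_1$ tends to $b^2$ as $\theta_1\to0$ and exceeds $1$ at $\theta_1=\frac\pi2$. Choose $\theta_1$ so that it equals $E$. Then $\theta_1=\vartheta(E)$, and $a\cos\theta_1<x_*$ by \eqref{eq:vartheta}. On $[0,\theta_1]$ we have $\Psi_E(\theta)=\Psi_E(\theta_1)+\tau\cdot(z_\theta-z_{\theta_1})$. In particular $\Psi_E(0)=\Psi_E(\theta_1)+|z_0-z_{\theta_1}|>G(\theta_1)$.

On the same interval $G=\mathrm{const}+\sqrt{t_1^2+t_2^2}-t_1$, where $t_1,t_2$ are the components of $z_*-z_\theta$ along and across $\tau$. At $\theta_1$ the component $t_1$ is largest, and $|t_2|$ is smallest because the chord $z_{\theta_1}z_0$ separates $z_*$ from the arc. So $G\ge G(\theta_1)$ on $[0,\theta_1]$. Next, $G'(\theta_1)=(\tau'-\tau)\cdot(-\partial_\theta z_{\theta_1})$, where $\tau'$ is the unit vector from $z_{\theta_1}$ to $z_*$. This is negative, since $\tau'$ makes a larger angle with $-\partial_\theta z_{\theta_1}$ than $\tau$ does. Finally $G'>0$ on $[\theta_E,\frac\pi2]$, because there $\Psi_E'=0$ and $\partial_\theta|z_*-z_\theta|^2=2\sin\theta\,(ax_*-\cos\theta)>0$.
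\end{proof}

\subsection{Plan of the remaining proof}
We must show that true eigenfunctions satisfy $|v|\lesssim e^{-k\Psi_E}$ everywhere, with a matching lower bound on the boundary arc that contains the minimizers of $G$. Quasimodes cannot give this, since their errors are far larger than the quantities involved. In Section~\ref{sec:mathieu} we show that $M$ decays off the diagonal at the rate $S$. In Section~\ref{sec:modes} we show that most bouncing ball frequencies are separated from the rest of the spectrum by a power of $h$. In Section~\ref{sec:loc} we deduce that the coefficients $c_n$ also decay at the rate $S$. The lower bound then comes from the absence of zeros in \eqref{eq:trace}.

\section{Bounds on Mathieu functions and matrix elements}\label{sec:mathieu}

We first collect standard one-dimensional asymptotics. A function of $(E;h)$ is called smooth if it is smooth up to $h=0$. Put $(n_*,m_*)=(\frac14+\frac{\epsilon_x}2,\frac{\epsilon_y}2)$ for $E>0$, and $(n_*,m_*)=(\frac{\epsilon_x+\epsilon_y}2,\frac14)$ for $E<0$.

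\begin{lemma}\label{lem:wkb}
Let $\cE$ be a compact interval in $(-b^2,0)$ or in $(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item Uniformly in all $n$ and $\theta\in[0,\frac\pi2]$,
\[
|e_n(\theta)|+h\langle hn\rangle^{-1}|e_n'(\theta)|\le e^{-k\psi_{E_n}(\theta)+o(k)},\qquad \max_{[0,\mu_0]}|R_n|\le Ck .
\]
\item There are smooth functions $I(E;h)=I+O(h^2)$, $J(E;h)=J+O(h^2)$ and $\sigma(E;h)=\sigma+O(h)$, the last one complex, such that for $E_n\in\cE$ and a suitable scaling of $R_n$
\[
kI(E_n;h)=n+n_*,\qquad A_n=\cos\alpha_n,\qquad B_n=-\im\big(\sigma(E_n;h)e^{i\alpha_n}\big)
\]
modulo $O(h^\infty)$. Here $\alpha_n=\pi(kJ(E_n;h)-m_*)$.
\item If $E_n\in\cE\subset(0,1)$, then $|e_n(0)|+h|e_n'(0)|\le Ce^{-k\psi_{E_n}(0)}$. For $\theta\in(0,\theta_{E_n})$ away from the endpoints,
\[
e_n(\theta)=(1+o(1))\,(4\pi T(E_n))^{-1/2}(E_n-\sin^2\theta)^{-1/4}e^{-k\psi_{E_n}(\theta)} .
\]
\item For $E_n\in\cE$ and $|j|\le k^{1/4}$, the entries $X_{n+j,n}$ and $\Lambda_{n+j,n}$ have uniform asymptotic expansions in powers of $h$. The coefficients are smooth functions of $E_n$ with values in rapidly decreasing sequences in $j$. The leading ones are the Fourier coefficients of $X_{E_n}$ and $\lambda_{E_n}$.
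\item If the closed interval between $E_m$ and $E_n$ meets $\cE$, then $|X_{mn}|+|\Lambda_{mn}|\le C_N\langle m-n\rangle^{-N}$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) is Agmon's estimate \cite{Ag}. The second holds because $|R_n|$ increases where $\sinh^2\mu+E_n\le0$, while $h^2R_n'^2+(\sinh^2\mu+E_n)R_n^2$ increases elsewhere. Parts (b) and (c) are the Liouville--Green and Airy expansions \cite[Chapters 10, 11]{Ol}. They imply
\begin{equation}\label{eq:steps}
E_{n+j}=E_n-jh/T+O(h^2j^2),\qquad \alpha_{n+j}=\alpha_n-j\omega+O(hj^2).
\end{equation}
In the allowed region the WKB phases of $e_{n+j}$ and $e_n$ therefore differ by $j\phi+o(1)$. Hence $X_{n+j,n}=(\hat X_{E_n})_j+o(1)$ for fixed $j$.

Since $h^2\Delta-1$ is semiclassically elliptic, $\Lambda$ is a classical $h$-pseudodifferential operator, with principal symbol $\sqrt{b^2+\xi^2+\sin^2\theta}$; see for instance \cite{Vo}. The curve $\xi^2-\sin^2\theta=-E$ has two components, exchanged by a symmetry, each with action $2I$. By the semiclassical action--angle theorem \cite[\S4.1]{VN}, near either component a microlocally unitary Fourier integral operator conjugates $P$ to a function of $hD_t$, where $t=\phi/2$. Modulo $O(h^\infty)$ it sends the $e_n$ to exponentials, whose frequencies increase in steps of two, times constants $\zeta_n$ of equal modulus. Egorov's theorem gives (d) up to the factors $\zeta_n/\zeta_{n+j}$. Now $(\hat X_E)_1<0$, since $X_E$ increases on $[0,\pi]$, so $X_{n+1,n}$ is real and negative. This forces $\zeta_n/\zeta_{n+1}$ to be a smooth function of $(E_n;h)$ equal to $1+O(h)$, modulo $O(h^\infty)$. Part (d) follows.

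For (e) let $n<m$. The $N$-fold commutator of $P$ with $X$ or $\Lambda$ maps $e_n$ to a function of norm $O(h^N)$, and $E_n-E_m\gtrsim h(m-n)$.
\end{proof}

We scale $R_n$ as in (b) when $E_n$ lies in a neighborhood of $\cE_+\cup\cE_-$. Let $\cE_{mn}$ be the intersection of $\cE_+$ with the closed interval between $E_m$ and $E_n$. For a positive continuous function $f$ on $(0,1)$ define the pseudodistance
\[
d_f(m,n)=k\int_{\cE_{mn}}fT\,dE .
\]
By \eqref{eq:steps}, $d_f(n,n+1)=f(E_n)+o(1)$ when $E_n,E_{n+1}\in\cE_+$. We say that a matrix \emph{has rate $f$} if, for all $\kappa,\eta,N>0$, its entries with $\cE_{mn}\neq\emptyset$ are
\[
O\big(\langle m-n\rangle^{-N}e^{-(1-\eta)d_f(m,n)}\big).
\]
For $X$ and $\Lambda$ it suffices to check this with $N=0$ and $m\ne n$, and then to take a weighted geometric mean with Lemma~\ref{lem:wkb}(e).

\begin{lemma}\label{lem:X}
The matrix $X$ has rate $s(\cdot,0)$.
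\end{lemma}

\begin{proof}
We use Landau's contour method \cite[\S51]{LL}. Let $E_m<E_n$, so that $E_m\le1-\kappa$ and $E_n\ge\kappa$. On the rectangle $0<\re\theta<\pi$, $0<\im\theta<Y$, let $\xi_E=\sqrt{\sin^2\theta-E}$ be the branch with positive real part, and put $H_E(\theta)=\im\int_{\pi/2}^\theta\xi_E$. For $0\le t\le\frac\pi2$,
\[
H_E(t+it')=-\psi_E(t)+\int_0^{t'}\re\xi_E(t+ir)\,dr ,
\]
which is nonincreasing in $E$. Let $\cC$ be the polygonal path $0\to iY\to\frac\pi2+iY$. The function $H_E$ is nondecreasing along $\cC$, since $\im\xi_E\ge0$ on the top side. For $0<E<1$ we have $-\partial_EH_E=Ts(E,0)+O(e^{-Y})$ on $\cC$. For a large fixed $Y$ it follows that
\begin{equation}\label{eq:H}
k(H_{E_m}-H_{E_n})\ge(1-\eta)\,d_{s(\cdot,0)}(m,n)\quad\text{on }\cC .
\end{equation}

If $h^2y''+\xi_E^2y=0$, then $y_\pm=hy'\pm i\xi_Ey$ satisfy $y_\pm'=\pm ik\xi_Ey_\pm\pm i\xi_E'y$. By Gronwall's inequality, between two points of $\cC$ the size $[y]=|y|+h\langle E\rangle^{-1/2}|y'|$ changes by a factor at most $C_1e^{k|\Delta H_E|}$, where $\Delta H_E$ is the increment of $H_E$. Here $C_1=O(1)$ if $E\ge\kappa/2$. For all $E<1$ we may take $C_1=e^{o(k)}$, since crossing an $\eps$-neighborhood of a zero of $\xi_E$ costs at most $e^{C\eps k}$. Starting from $0$, Lemma~\ref{lem:wkb}(a),(c) gives $|e_n|\le C_1e^{kH_{E_n}}$ on $\cC$. From here on, $C_1=O(1)$ if $E_m,E_n\in[\frac\kappa2,1-\frac\kappa2]$, and $C_1=e^{o(k)}$ otherwise.

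On the line $\theta=\frac\pi2+ir$ the equation for $e_m$ reads $h^2\partial_r^2y=(\cosh^2r-E_m)y$ and has no turning point. Let $y$ be the solution with $y(\frac\pi2)=1$ and $y(\frac\pi2+iY)=0$. It is real on this line. The Liouville--Green approximation gives $-ihy'(\frac\pi2)\asymp\langle E_m\rangle^{1/2}$, and $[y]\le Ce^{-kH_{E_m}}$ at $\frac\pi2+iY$. Hence $|y|\le C_1e^{-kH_{E_m}}$ on $\cC$. Moreover $[e_m]=O(1)$ at $\frac\pi2$, because $[e_m]$ is bounded in $L^2$ and varies by a bounded factor on a real neighborhood of $\frac\pi2$. So $e_m=\re(\zeta y)$ on the real axis, with a constant $\zeta=O(1)$, and
\[
2X_{mn}=\re\Big(\zeta\int_0^\pi\sin^2\theta\;e_n\,y\,d\theta\Big).
\]
Deform the path of integration to the other three sides of the rectangle. The modulus of the integrand is symmetric about $\re\theta=\frac\pi2$, so \eqref{eq:H} gives the claimed bound with a factor $CC_1^2$. If $E_m$ or $E_n$ lies outside $[\frac\kappa2,1-\frac\kappa2]$, we use \eqref{eq:H} with $\kappa/2$ in place of $\kappa$. This gains an exponentially small factor, which absorbs $C_1^2$.
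\end{proof}

\begin{lemma}\label{lem:Lambda}
For every profile, $\Lambda$ has rate $S$. Hence so does $M$.
\end{lemma}

\begin{proof}
\emph{Step 1: resolvents.} For $\nu\ge0$ let
\[
S_\nu(E)=s\Big(E,\max\big(\vartheta(E),\arcsin\sqrt{(E-\nu)_+/2}\big)\Big),\qquad d_\nu=d_{S_\nu}.
\]
The function $S_\nu$ is positive, jointly continuous, nondecreasing in $\nu$, and equal to $S$ for $\nu\ge b^2$. We claim that
\begin{equation}\label{eq:res}
\big|((Q+\nu)^{-1})_{mn}\big|\le C\nu^{-2}e^{-(1-\eta)d_\nu(m,n)}\qquad(m\ne n,\ \nu>0).
\end{equation}
Let $W_n=(1-\eta)d_\nu(0,n)$, and write $Z^W=e^WZe^{-W}$ for a matrix $Z$. By Lemma~\ref{lem:X} and Schur's test, $X^W-X$ is uniformly bounded on $\ell^2$. Since $Q=P+2X$, a Neumann series proves \eqref{eq:res} for large $\nu$.

For bounded $\nu$, take smooth cutoffs $\zeta_0,\zeta\ge0$, regarded as diagonal matrices by evaluating at $E_n$. Let $\zeta_0$ be supported in $(-\frac\kappa2,\frac\kappa2)$ with $\zeta_0(0)=1$. Let $\zeta$ be supported in $(\frac\kappa2,1)$ and equal to $1$ near $\cE_+$. The operator $\tilde Q=Q+\nu+\zeta_0$ has a positive symbol, so its inverse is uniformly bounded by G\aa rding's inequality.

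Let $Z_{nm}$ be $\zeta(E_n)$ times the $(n-m)$th Fourier coefficient of $(2X_{E_n}-E_n+\nu)^{-1}$ if $|n-m|\le L$, and $0$ otherwise. By Lemma~\ref{lem:elliptic} this function is holomorphic for $|\im\phi|<S_\nu(E_n)$. Together with Lemma~\ref{lem:X}, this shows that the entries of $Z$ and of $Z\tilde Q-\zeta$ are $O(\langle m-n\rangle^{-2}e^{-|W_m-W_n|})$. By Lemma~\ref{lem:wkb}(d), those of $Z\tilde Q-\zeta$ tend to $0$ uniformly on each diagonal. So $\|Z^W\|\le C$ and $\|(Z\tilde Q-\zeta)^W\|=o(1)$, whence
\[
\|\zeta f\|\le C\|\tilde Q^Wf\|+o(1)\|f\| .
\]
Also $[\tilde Q,\zeta]=O(h)$, and $(1-\zeta)(\tilde Q^W-\tilde Q)=O(h^\infty)$ because only entries with $|m-n|\gtrsim k$ occur in it. Thus
\[
\|(1-\zeta)f\|\le C\|\tilde Q(1-\zeta)f\|\le C\|\tilde Q^Wf\|+o(1)\|f\| .
\]
Adding these, we get $\|(\tilde Q^{-1})^W\|\le C$. On the support of $\zeta_0$ the weight $W$ is maximal, so $\|\zeta_0\tilde Q^{-1}e_m\|\le Ce^{W_m-W_n}$ for all $n$. The identity $(Q+\nu)^{-1}=\tilde Q^{-1}+(Q+\nu)^{-1}\zeta_0\tilde Q^{-1}$ and the symmetry of $Q$ now give \eqref{eq:res}.

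\emph{Step 2: comparison of the rates.} Let $\fa(\nu)=\int_0^{\mu_0}\sqrt{(\sinh^2\mu-\nu)_+}\,d\mu$. We claim that
\begin{equation}\label{eq:loss}
d_S-d_\nu\le2k\,\fa(\nu)\qquad(0<\nu<b^2).
\end{equation}
Formula \eqref{eq:area} holds for $S_\nu$ with $\min(p,\sqrt{\sin^2\theta+\nu})$ in place of $p$. The set where $p^2-\sin^2\theta>\nu$, if not empty, is an interval, with endpoints $\theta'<\theta''$. So $d_S-d_\nu\le k\int_{\theta'}^{\theta''}(p-\sqrt{\sin^2\theta+\nu})\,d\theta$. As $\int_{\theta'}^{\theta''}p\le|z_{\theta'}-z_{\theta''}|$, it suffices to prove
\[
|z_{\theta'}-z_{\theta''}|\le\ell(\nu):=\int_{\theta'}^{\theta''}\!\sqrt{\sin^2\theta+\nu}\,d\theta+2\fa(\nu).
\]
Since $\ell'>0$ near $b^2$, the minimum of $\ell$ over $[\nu,b^2]$ is attained at a point where $\ell'\ge0$. We may therefore assume $\ell'(\nu)\ge0$, that is,
\[
\int_{\theta'}^{\theta''}\frac{d\theta}{\sqrt{\sin^2\theta+\nu}}\ge2\int_{\nu<\sinh^2\mu<b^2}\frac{d\mu}{\sqrt{\sinh^2\mu-\nu}} .
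\]
Start at $z_{\theta'}$ and move with $\dot\theta=\sqrt{\sin^2\theta+\nu}$ and $|\dot\mu|=\sqrt{\sinh^2\mu-\nu}$. The last inequality leaves enough time to descend to $\sinh^2\mu=\nu$, stay there, and climb back so as to arrive at $z_{\theta''}$. The speed of this path is $\dot\mu^2+\dot\theta^2$, so its length is $\ell(\nu)$. This proves \eqref{eq:loss}.

\emph{Step 3: partial fractions.} We have $\Lambda=g(Q)$, where $g(\nu)=hy'(\mu_0)/y(\mu_0)$ and $y$ solves $h^2y''=(\sinh^2\mu+\nu)y$ with parity $\epsilon_y$. Let $\nu_j\gtrsim h^2$ and $y_j$ be the eigenvalues and normalized eigenfunctions of $-h^2\partial_\mu^2+\sinh^2\mu$ on $(0,\mu_0)$, with this parity at $0$ and with $y_j(\mu_0)=0$. Green's formula and Parseval's identity give
\[
g'(\nu)=k\int_0^{\mu_0}\frac{y^2\,d\mu}{y(\mu_0)^2}=\sum_j\frac{r_j}{(\nu+\nu_j)^2},\qquad r_j=h^3y_j'(\mu_0)^2 .
\]
Hence $\Lambda_{mn}=-\sum_jr_j((Q+\nu_j)^{-1})_{mn}$ for $m\ne n$. As $g$ is positive and concave on $[0,\infty)$, we have $\sum r_j(1+\nu_j)^{-2}=g'(1)\le g(1)\le C$.

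Choose $\nu_*\in(0,b^2)$ with $S_{\nu_*}\ge(1-\eta)S$ on $\cE_+$. By \eqref{eq:res}, the terms with $\nu_j\ge\nu_*$ contribute $O(e^{-(1-\eta)^2d_S})$. There are $O(k)$ other terms, and for them Agmon's estimate gives $r_j\le e^{-2k\fa(\nu_j)+o(k)}$. By \eqref{eq:res} and \eqref{eq:loss}, each is at most $e^{-2\eta k\fa(\nu_*)+o(k)}e^{-(1-\eta)d_S}$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\section{Constructing isolated eigenfunctions}\label{sec:modes}

We first translate a spectral gap for the plate into a statement about $M$.

\begin{lemma}\label{lem:gap}
Suppose that no frequency of the given class, except possibly $k$ itself, lies within $k^{-N}$ of $k$. Then every finitely supported sequence $c$ satisfies
\[
\|c-c^*\|_{(2)}\le k^{C_N}\|Mc\|_{(9)},
\]
where $c^*$ is either zero or the coefficient sequence of an eigenfunction with frequency $k$.
\end{lemma}

\begin{proof}
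Let $v=\sum c_nR_ne_n$, and let $w$ solve $\Delta w=k^2w$ with $w=v$ on $\partial D$. Then $u=w-v$ solves $\Delta^2u=k^4u$, with $u=0$ and $h\partial_\mu u=\sum(Mc)_ne_n$ on $\partial D$. Choose $\tilde u$ in the same class, with the same Cauchy data and with $\|\tilde u\|_{H^8(D)}\le k^C\|Mc\|_{(9)}$. Let $u^*$ be the projection of $u-\tilde u$ onto the possibly trivial eigenspace of $k$. The spectral theorem and elliptic regularity give $\|u-u^*\|_{H^8(D)}\le k^{C_N}\|Mc\|_{(9)}$. The Cauchy data of $v-v^*=\frac12(h^2\Delta-1)(u-u^*)$ then obey such a bound in $H^2(\partial D)$. Their coefficients are $A_n(c_n-c_n^*)$ and $B_n(c_n-c_n^*)$.
\end{proof}

\subsection{Quasimodes}
The following construction is of the usual kind for Diophantine tori; compare \cite{CdV}, and \cite{KR,BH} for the formal theory. Center the indices at $n_0$, with $E=E_{n_0}$ near $\cE_\pm$ and $\alpha=\alpha_{n_0}$. By Lemma~\ref{lem:wkb}(b),(d) and Taylor's formula,
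\begin{equation}\label{eq:expansion}
M_{n_0+i,n_0+j}\sim\sum_{l\ge0}h^lM^l(E,\alpha)_{ij}\qquad(|i|,|j|\le2k^{1/10}).
\end{equation}
Here $M^0$ is the model of \S\ref{ssec:model}. The entries of $M^l$ and their derivatives in $(E,\alpha)$ are $O(\langle j\rangle^{2l}\langle i-j\rangle^{-\infty})$, and they change sign under $\alpha\mapsto\alpha+\pi$.

We look for a formal null vector $\sum h^lc^l(E)$ with phase $\alpha=\sum h^l\alpha^l(E)$, starting from $c^0=\hat V$ and $\alpha^0=\bar\beta+\frac\pi2$. By \eqref{eq:factor}, the equation of order $l$ has the form
\[
\sin(j\omega)\,V^{-1}c^l-\alpha^l\delta_0=f^l,
\]
where $\delta_0$ is the unit vector at $j=0$ and $f^l$ is determined by the previous terms. We put $\alpha^l=-f^l_0$ and $(V^{-1}c^l)_j=\iota_jf^l_j$. These formulas define smooth functions of $E$ near $\cE_\pm$, with $c^l$ rapidly decreasing. They solve the equations modulo $O(h^\infty)$ when $\dist(E,\cG)\le h^{1/2}$. Let $\alpha(E;h)$ and $c(E;h)$ be Borel sums. Put $\tilde c_{n_0+j}=c_j(E_{n_0};h)$ for $|j|\le k^{1/10}$, and $\tilde c_n=0$ otherwise. By \eqref{eq:expansion} and Lemma~\ref{lem:wkb}(e),
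\begin{equation}\label{eq:quasi}
\|M\tilde c\|_{(9)}=O(h^\infty),
\end{equation}
provided that $\dist(E_{n_0},\cG)\le h^{1/2}$ and $\alpha_{n_0}\in\alpha(E_{n_0};h)+\pi\mathbb Z+O(h^\infty)$.

By Lemma~\ref{lem:wkb}(b), the phase condition holds, with $E_{n_0}=E+O(h^\infty)$, if
\[
k\Big(I(E;h),\ J(E;h)-\frac h\pi\alpha(E;h)\Big)=q+O(h^\infty)\quad\text{for some }q\in\mathbb Z^2+(n_*,m_*).
\]
Since $IJ'-JI'>0$, this equation without the error term can be solved for $(k,E)$ when $q$ is large and lies in a conic neighborhood of $\mathbb R_+\Gamma(\cE_\pm)$. Write the solution as $k=F(q)$. There are eight such functions, one for each class and sign. For each of them,
\begin{equation}\label{eq:F}
\mathcal F(q;t)=tF(q/t)\ \text{ is smooth up to }t=0,\qquad \mathcal F(q;0)=F_1(q),
\end{equation}
where $F_1$ is homogeneous of degree one and equals $1$ on $\Gamma$. Modulo $O(t^2)$, the function $\mathcal F$ does not depend on the class.

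\begin{lemma}\label{lem:sep}
Let $F$ and $\tilde F$ be any of these eight functions, possibly equal. There is $N$ such that only $O(R^{9/5})$ pairs of distinct points $q,q'\in\frac14\mathbb Z^2$, within distance $1$ of the respective cones $\mathbb R_+\Gamma(\cE_\pm)$, satisfy
\[
|q|\le R,\qquad|F(q)-\tilde F(q')|\le|q|^{-N}.
\]
\end{lemma}

The proof is in Appendix~\ref{sec:app}.

\subsection{From quasimodes to eigenfunctions}

\begin{lemma}\label{lem:modes}
Let $\cG'\subset\cG\cap\cE_+$ be compact. There are $N$ and a subsequence of $(u_j)$, of lower density at least $\fm(\cG')+\fm(\cG)-1$, whose members have the following properties.
\begin{enumerate}[label=(\roman*)]
\item The frequency $k$ is simple, and no other frequency lies within $k^{-N}$ of it. In particular the eigenfunction belongs to a symmetry class.
\item There is an index $n_0$ with $\dist(E_{n_0},\cG')=O(h)$ and $\cos(\alpha_{n_0}-\bar\beta(E_{n_0}))=O(h)$. After rescaling the eigenfunction, $c_n=\hat V_{n-n_0}(E_{n_0})+O(h\langle hn\rangle^{-2})$ for all $n$.
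\end{enumerate}
\end{lemma}

We call these eigenfunctions, rescaled as in (ii), the \emph{isolated modes over $\cG'$}.

\begin{proof}
For each class and sign, take the points $q\in\mathbb Z^2+(n_*,m_*)$ whose centered unit square meets $\mathbb R_+\Gamma(\cG\cap\cE_\pm)$. For them $\dist(E(q),\cG)=O(1/|q|)$. We count points by the value of $F(q)$ and measure densities against $|D|k^2/4\pi$. The squares cover the cones, so by \eqref{eq:sector} the points have total lower density at least $\fm(\cG)$. Likewise, those whose square meets $\mathbb R_+\Gamma(\cG')$ have lower density at least $\fm(\cG')$.

By \eqref{eq:quasi} and Lemma~\ref{lem:gap}, each $q$ can be matched with a frequency of its class at distance $O(|q|^{-\infty})$ from $F(q)$. Let $\mathcal J_q$ be the interval with center $F(q)$ and radius $|q|^{-N-1}$, with $N$ from Lemma~\ref{lem:sep}. After discarding a set of points of density zero, the intervals within each class are disjoint. The four lattices for $\cE_+$ are disjoint, so we may also assume that each interval for $\cE_+$ is disjoint from all other intervals of all classes.

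The matching is now injective, so by Weyl's law the unmatched frequencies have upper density at most $1-\fm(\cG)$. If an interval for $\cE_+$ contains two frequencies, counted with multiplicity, then one of them is unmatched. Discarding these intervals gives (i), with $N+2$ in place of $N$, and the stated density. Finally, \eqref{eq:quasi} also holds at the true frequency, and Lemma~\ref{lem:gap} gives (ii).
\end{proof}

\section{Exponential decay of the coefficients}\label{sec:loc}

Let $\eta'=|\cE_+\setminus\cG|^{1/2}$, which tends to $0$ with $\gamma$. From now on
\[
\cG'=\big\{E\in\cG\cap[2\kappa,1-2\kappa]:\ |[E',E]\setminus\cG|\le\eta'(E-E')\text{ for all }E'\in[\kappa,E]\big\}.
\]
This set is compact. By the Hardy--Littlewood maximal inequality, its complement in $[2\kappa,1-2\kappa]$ has measure $O(\eta')$.

\begin{lemma}\label{lem:loc}
Fix a profile and small $\kappa,\eta>0$, and write $d=d_S$. If $\gamma$ is small enough, the isolated modes over $\cG'$ satisfy
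\[
|c_n|\le C\langle hn\rangle^{-2}e^{-(1-3\eta)d(n_0,n)}\qquad(n\ge n_0).
\]
\end{lemma}

\begin{proof}
In the spirit of Fr\"ohlich and Spencer \cite{FS}, we obtain decay away from a sparse set of bad indices, and cross that set by using the spectral gap.

\emph{Step 1: the bad set.} Call $n$ \emph{resonant} if $E_n\notin\cE_+$ or $\dist(E_n,\cG)>h^{1/2}$. Call a nonresonant $n$ \emph{singular} if $|\cos(\alpha_n-\bar\beta(E_n))|<L^{-10}$. The index $n_0$ is singular. Singular indices are more than $L^3$ apart: two of them at distance $0<j\le L^3$ would give $|\sin j\omega|\le3L^{-10}<\gamma/2j^2$, by \eqref{eq:steps}.

Let $\cB$ be the set of indices within distance $L$ of a resonant index or of a singular index other than $n_0$. Let $\cB^+$ be the set of indices within distance $L$ of $\cB$. An index $l$ within $2L$ of a resonant one either has $E_l\notin[\frac32\kappa,1-\frac32\kappa]$ or has $\dist(E_l,\cG)\ge\frac12h^{1/2}$. Only $O(L)$ indices with $E_l\in\cE_+$ are within $2L$ of an index outside this range. The definition of $\cG'$ therefore gives $\dist(n_0,\cB^+)\ge\frac12L^3$ and
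\begin{equation}\label{eq:sparse}
\#(\cB^+\cap[n_0,n])\le(C_\kappa\eta'+o(1))(n-n_0)\qquad(n>n_0,\ E_n\in\cE_+).
\end{equation}

\emph{Step 2: a local inequality.} We claim that for $n\notin\cB$
\begin{equation}\label{eq:local}
|c_n|\le Ce^{-(1-\eta)d(n_0,n)}+o(1)\sum_m\langle m-n\rangle^{-2}e^{-(1-\eta)d(m,n)}|c_m| .
\end{equation}
Center the indices at $n$ and consider \eqref{eq:factor} at $(E_n,\alpha_n)$. Put $j_0=n_0-n$ and $\Theta_j=\cos(\alpha_n-\bar\beta-j\omega)$. Then $|\Theta_j|\ge\frac12L^{-10}$ for $|j|\le L$, $j\ne j_0$. Define row vectors supported in $|i|\le L$ by
\[
y_i=\sum_{|j|\le L,\ j\ne j_0}V_{0j}\,\Theta_j^{-1}(U^{-1})_{ji},\qquad y'_i=1_{|j_0|\le L}\,V_{0j_0}(V^{-1})_{j_0i}.
\]
By \eqref{eq:factor}, $yM^0=\delta_0-y'+O(h^\infty)$, since the truncations cost $O(L^{10}e^{-L/C})$. By \eqref{eq:expansion} and Lemma~\ref{lem:wkb}(e), all entries of $\rho=yM-\delta_0+y'$ are $O(h^{1/2})$. On the other hand, \eqref{eq:strip} and Lemma~\ref{lem:Lambda} give
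\[
|\rho_i|\le CL^{10}\langle i\rangle^{-4}e^{-(1-\eta/2)d(n,n+i)} .
\]
A weighted geometric mean of the two bounds yields $|\rho_i|\le o(1)\langle i\rangle^{-2}e^{-(1-\eta)d(n,n+i)}$. Since $Mc=0$, we have $c_n=y'c-\rho c$. As $c$ is bounded, \eqref{eq:strip} gives $|y'c|\le Ce^{-(1-\eta)d(n_0,n)}$. This proves \eqref{eq:local}.

\emph{Step 3: the weight.} Let $W_n=0$ for $n\le n_0$. For $n\ge n_0$ let $W_{n+1}=W_n$ if $n,n+1\in\cB^+$, and $W_{n+1}=W_n+(1-2\eta)d(n,n+1)$ otherwise. With $\eps_1=\frac\eta2\min_{\cE_+}S$, put
\[
\tilde W_n=W_n-\eps_1\big(L-\dist(n,\cB)\big)_+ .
\]
Then $\tilde W_{n_0}=0$ and $|\tilde W_m-\tilde W_n|\le(1-\eta)d(m,n)$. If $\gamma$ is small, \eqref{eq:sparse} gives $\tilde W_n\ge(1-3\eta)d(n_0,n)$ for $n\ge n_0$. It thus suffices to bound
\[
\mathcal M=\max_n\ \langle hn\rangle^2e^{\tilde W_n}|c_n| .
\]
If the maximum is attained outside $\cB$, where $hn$ is bounded, then \eqref{eq:local} gives $\mathcal M\le C+o(1)\mathcal M$, and we are done.

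Suppose that it is attained at a point of $\cB$. Let $\cC$ be the maximal interval of $\cB^+$ containing that point, and let $W_\cC$ be the value of $W$ on $\cC$. Then
\[
\|1_\cC c\|_{(2)}\ge\mathcal Me^{-W_\cC+\eps_1L}.
\]
The vector $M1_\cC c=[M,1_\cC]c$ only involves the terms $M_{ml}c_l$ with exactly one of $m,l$ in $\cC$. Between such $m$ and $l$ lies an endpoint $n'$ of $\cC$ with $\dist(n',\cB)=L$, so that $E_{n'}\in\cE_+$ and $\tilde W_{n'}=W_\cC$. By Lemma~\ref{lem:Lambda},
\[
|M_{ml}c_l|\le C_N\langle m-l\rangle^{-N}e^{-(1-\eta)d(n',l)}\mathcal Me^{-\tilde W_l}\le C_N\langle m-l\rangle^{-N}\mathcal Me^{-W_\cC}.
\]
As $\min(m,l)=O(k)$, we obtain $\|M1_\cC c\|_{(9)}\le Ce^{-\eps_1L}\|1_\cC c\|_{(2)}$. One of $1_\cC c$ and $c-1_\cC c$ is finitely supported, and $e^{-\eps_1L}=O(h^\infty)$. So Lemmas~\ref{lem:gap} and~\ref{lem:modes}(i) provide a number $t$ with
\[
\|1_\cC c-tc\|_{(2)}\le h\|1_\cC c\|_{(2)}.
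\]
Restricting to $\cC$ gives $|1-t|\le h$, and then $c=O(h)$ outside $\cC$. This contradicts Lemma~\ref{lem:modes}(ii), because $\dist(n_0,\cC)\ge\frac12L^3$.
\end{proof}

\section{Proof of Theorem 1: Conclusion}\label{sec:final}

We first sum the series for $v$.

\begin{lemma}\label{lem:boundary}
Fix a profile and $\eps>0$. Let $\cN\subset(0,1)$ and $\cI$ be compact intervals with $\cI\subset(\vartheta(E),\theta_E)$ for all $E\in\cN$. If $\kappa$, and then $\gamma$, are small enough, the isolated modes over $\cG'\cap\cN$ of large frequency satisfy
\[
|v(\mu,\theta)|\le e^{-k(\Psi_E(\theta)-\eps)}\ \text{ on }\overline D,\qquad |v(z_\theta)|\ge e^{-k(\Psi_E(\theta)+\eps)}\ \text{ for }\theta\in\cI .
\]
Here $E$ is the point of $\cN$ nearest to $E_{n_0}$.
\end{lemma}

\begin{proof}
The number $\Psi_E(\theta)$ is the area of $\{(t,\varsigma):t>\theta,\ 0<\varsigma<p(t),\ \varsigma^2+\sin^2t<E\}$. Splitting this set at the level $\varsigma^2+\sin^2t=E'$ and using \eqref{eq:area}, we get
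\[
\Psi_E(\theta)\le\psi_{E'}(\theta)+\int_{\max(E',0)}^EST\qquad(E'\le E).
\]
Also $\int_0^\kappa ST\le\psi_\kappa(0)\le2\kappa$ and $\int_0^1ST\le1$. By Lemmas~\ref{lem:wkb}(a) and~\ref{lem:loc}, for $n\ge n_0$ we therefore have
\[
|c_nR_n(\mu)e_n(\theta)|\le\langle hn\rangle^{-2}e^{-k(\Psi_E(\theta)-2\kappa-3\eta)+o(k)}.
\]
The same holds for $n<n_0$, since then $c_n=O(1)$ and $\psi_{E_n}\ge\Psi_{E_{n_0}}$. Summing gives the upper bound if $2\kappa+3\eta<\eps$.

For the lower bound, take $\kappa<\sin^2(\min\cI)$. Since $\vartheta$ is nondecreasing, we may take $\eta$ so small that $s(E',\theta)\le(1-4\eta)S(E')$ for all $\theta\in\cI$ and $\kappa\le E'\le\max\cN$. Then
\[
k\big(\psi_{E_{n_0}}(\theta)-\psi_{E_n}(\theta)\big)\le(1-4\eta)\,d(n_0,n)+O(1)\qquad(n\ge n_0).
\]
For $n<n_0$ the left side is at most $-(n_0-n)/C$. Consider the series
\[
\frac{v(z_\theta)}{e_{n_0}(\theta)}=\sum_nc_nA_n\frac{e_n(\theta)}{e_{n_0}(\theta)} .
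\]
By Lemmas~\ref{lem:wkb}(c) and~\ref{lem:loc}, the terms with $E_n$ in a small fixed neighborhood of $E_{n_0}$ are $O(e^{-|n-n_0|/C})$. By Lemma~\ref{lem:wkb}(a), the sum of the other terms is exponentially small.

Take any sequence of such modes with $k\to\infty$, and any points $\theta\in\cI$. Pass to a subsequence along which $\theta$, $e^{i\alpha_{n_0}}$ and $E_{n_0}$ converge, the last to some $E\in\cG'\cap\cN$. Then $e_{n_0+j}(\theta)/e_{n_0}(\theta)\to e^{js(E,\theta)}$. By Lemma~\ref{lem:modes}(ii) and dominated convergence, the series tends, up to sign, to the value of \eqref{eq:trace} at $\phi=-is(E,\theta)$. This point lies in the strip \eqref{eq:strip}, so the limit is not zero. Hence $|v(z_\theta)|\gtrsim e_{n_0}(\theta)\gtrsim e^{-k\psi_E(\theta)}$ uniformly on $\cI$, where $\psi_E=\Psi_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Choice of $K$.} Choose a compact interval $\cE_0\subset(b^2,1)$ with $\fm(\cE_0)>\delta$, and a point $z_*$ that satisfies the hypotheses of Lemma~\ref{lem:geom} for all $E\in\cE_0$. Given a profile, set
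\[
\Phi_E(z)=\min_{\theta\in\mathbb R/2\pi\mathbb Z}\big(\Psi_E(\theta)+|z-z_\theta|\big).
\]
If $z$ lies in the open first quadrant, reflection in the axes shows that all minimizers lie in $[0,\frac\pi2]$. The angular coordinate $\theta(z)$ tends to $0$ as $z\to z_*$.

By Lemma~\ref{lem:geom} and continuity, we can cover $\cE_0$ by finitely many compact intervals $\cN$, each with a profile and an interval $\cI$ as in Lemma~\ref{lem:boundary}, such that the following holds. For $E\in\cN$ and $z$ in the open first quadrant near $z_*$, all minimizers lie in the interior of $\cI$, and $\Phi_E(z)<\Psi_E(\theta(z))$. Let $K$ be a closed disk in $D$ consisting of such points $z$. By compactness there is $\eps\in(0,\frac12\dist(K,\partial D))$ such that for all $\cN$, $E\in\cN$ and $z\in K$,
\begin{equation}\label{eq:margin}
\Psi_E(\theta(z))\ge\Phi_E(z)+10\eps,\qquad \Psi_E(\theta)+|z-z_\theta|\ge\Phi_E(z)+10\eps\quad(\theta\notin\cI).
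\end{equation}

Now take $\kappa$, and then $\gamma$, so small that Lemma~\ref{lem:boundary} applies to each $\cN$ and that $\fm(\cG'\cap\cE_0)+\fm(\cG)-1\ge\delta$. By Lemma~\ref{lem:modes}, it remains to show that an isolated mode over $\cG'\cap\cN$ of large frequency has no zero in $K$. On $\partial D$ we have $w=v$, and by Lemma~\ref{lem:boundary} this function does not vanish on the arc $\cI$. We may assume that it is positive there.

\emph{An upper barrier.} Choose finitely many $\theta_i\notin\cI$, independently of $k$ and $E$, such that every $\theta\notin\cI$ has $|z_\theta-z_{\theta_i}|\le\eps$ and $|\Psi_E(\theta)-\Psi_E(\theta_i)|\le\eps$ for some $i$. Put
\[
\overline w(z)=\sum_i\exp\Big(-k\big(\Psi_E(\theta_i)+\sqrt{|z-z_{\theta_i}|^2+\eps^2}-4\eps\big)\Big).
\]
The square roots are convex and $1$-Lipschitz, so $\Delta\overline w\le k^2\overline w$. By Lemma~\ref{lem:boundary}, $\overline w\ge|w|$ on the part of $\partial D$ outside the arc $\cI$. Thus $w+\overline w$ is a supersolution, and it is nonnegative in $D$ by the maximum principle.

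\emph{A lower barrier.} Let $z\in K$, let $\theta'\in\cI$ be a minimizer, and put $\ell=|z-z_{\theta'}|$. Take Cartesian coordinates $(t_1,t_2)$ with origin $z_{\theta'}$ in which $z=(\ell,0)$, and consider the tube $D\cap\{t_1<\ell+\eps,\ |t_2|<\eps'\}$. By convexity, if $\eps'$ is small, uniformly in $z$ and $E$, its closure meets $\partial D$ only in a subarc of $\cI$ on which $|t_1|\le\eps$ and $\Psi_E\le\Psi_E(\theta')+\eps$. With $k'^2=k^2+(\pi/2\eps')^2$, the function
\[
e^{-k(\Psi_E(\theta')+2\eps)}\cos\Big(\frac{\pi t_2}{2\eps'}\Big)\frac{\sinh k'(\ell+\eps-t_1)}{\sinh k'(\ell+2\eps)}
\]
solves the same equation as $w$. By Lemma~\ref{lem:boundary} it lies below $w+\overline w$ on the boundary of the tube, and hence inside. For large $k$ this gives $(w+\overline w)(z)\ge e^{-k(\Phi_E(z)+4\eps)}$.

Finally, \eqref{eq:margin} and Lemma~\ref{lem:boundary} give $\overline w(z)+|v(z)|\le Ce^{-k(\Phi_E(z)+6\eps)}$. Therefore $u=w-v>0$ on $K$ for large $k$.
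\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $f\in C_c^\infty(K)$ with $0\le f\le1$. If $u_j$ does not change sign in $K$, then
\[
\int f|u_j|=\Big|\int fu_j\Big|=k_j^{-4}\Big|\int u_j\,\Delta^2f\Big|=O(k_j^{-4}).
\]
Since $\|u_j\|_\infty\le C\|\Delta u_j\|_{L^2}=Ck_j^2$, we get $\int fu_j^2=O(k_j^{-2})$ for these $j$. For the other $j$, this integral is at most $1$. The local Weyl law \cite{Ga} states that $\frac1N\sum_{j\le N}u_j(z)^2\to1/|D|$ for every $z\in D$. By Fatou's lemma, the other indices thus have lower density at least $\int f/|D|$. Now let $f$ increase to $1_K$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:sep}}\label{sec:app}

We use the determinant method of Bombieri and Pila \cite{BP}, applied twice. The strategy is that of \cite{PW,Ha}. We first need to know the shape of the action curve. Standard substitutions in complete elliptic integrals give
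\[
2\pi J'(E)=\int_0^b\frac{dr}{\sqrt{(r^2+1)(r^2+E)}},\qquad-2\pi I'(E)=\int_0^\infty\frac{dr}{\sqrt{(r^2+1)(r^2+E)}},
\]
where both integrals are restricted to $r^2+E>0$. These formulas continue $\Gamma$ analytically to all $E>0$. The curve $\Gamma_+=\Gamma((0,\infty))$ is unbounded, and $\Gamma_-=\Gamma((-b^2,0))$ is bounded.

\begin{lemma}\label{lem:curve}
No arc of $\Gamma_\pm$ lies on an algebraic curve. A linear map that sends an arc of $\Gamma_+\cup\Gamma_-$ into $\Gamma_+\cup\Gamma_-$ is the identity.
\end{lemma}

\begin{proof}
The function $I+J$ is analytic on $(-b^2,\infty)$ with negative derivative, whereas $I'(E)\sim\frac1{4\pi}\log|E|$ as $E\to0$. So at the endpoint $\Gamma(0)$ both curves are tangent to the line $I+J=\mathrm{const}$, and a point at distance $r$ from the endpoint is at distance $\asymp r/|\log r|$ from this tangent. By Puiseux's theorem no algebraic branch behaves in this way. The first claim follows by analytic continuation.

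At the other end of $\Gamma_-$ we have $J\asymp(E+b^2)^{3/2}$, and the distance to the tangent is $\asymp r^{3/2}$. Thus neither curve can be prolonged as a regular analytic curve. A map $A$ as in the statement is invertible, since no arc is straight. By analytic continuation in arclength, it sends one whole curve onto one whole curve. These are the same curve, since only $\Gamma_+$ is unbounded. Comparing the ends, we see that $A$ fixes $\Gamma(0)$ and the tangent line there. So $A$ preserves the linear form $I+J$, which is strictly monotone on the curve. Hence $A$ fixes the curve pointwise and is the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Fix $q_1$, and put $n=4q_1$ and $t=1/q_1$. For the pairs in question $|q|\asymp|q'|\asymp n$, so it suffices to show that there are $O(n^{4/5})$ of them with this $q_1$. They correspond to a bounded set $\Sigma$ of points $z=(z_0,z')=t(q_2,q')\in\frac1n\mathbb Z^3$ at which
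\[
H(z;t):=\tilde{\mathcal F}(z';t)-\mathcal F((1,z_0);t)=O(n^{-N}).
\]
By \eqref{eq:F} and $\partial_2F_1>0$, this means that $z_0=f(z';t)+O(n^{-N})$ for a smooth function $f$. The function $f(\cdot;0)$ is analytic, and its level curves are dilates of arcs of $\Gamma_\pm$. By Lemma~\ref{lem:curve}, no open piece of its graph lies on an algebraic surface. Cover the range of $z'$ by $O(n^{1/5})$ squares of side $n^{-1/10}$, and let $\Sigma'$ be the part of $\Sigma$ over one square. We show that $\#\Sigma'=O(n^{3/5})$.

We use the following principle. Suppose that $m$ monomials of degree at most $d$ are approximated on a subset of $\Sigma$, within $O(n^{-3d})$, by functions from a space of dimension at most $m/2$. Then, for large $n$, a nontrivial combination of them vanishes on that subset. Indeed, each $m\times m$ minor of the matrix of their values lies in $n^{-dm}\mathbb Z$ and is $O(n^{-3dm/2})$, so it is zero. Below, $N$ is chosen last, larger than three times each degree that occurs.

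\emph{Step 1: a surface.} There are at least $d^3/6$ monomials of degree at most $d$. By Taylor's formula, on $\Sigma'$ each is within $O(n^{-3d})$ of a polynomial in $z'$ of degree less than $30d$. For a large fixed $d$, the principle shows that $\Sigma'$ lies on a surface of degree at most $d$. It suffices to count the points on one irreducible component $\{g=0\}$ over $\mathbb C$. We normalize the coefficient vector of $g$ to have length one.

\emph{Step 2: a curve.} Put $G(z';g,t)=g(f(z';t),z')$. By analyticity and compactness, the order of vanishing of $G(\cdot;g,0)$ is bounded by some $r$, independently of the point and of $g$. Choose a variable that occurs in $g$, and consider the monomials of degree at most $d'$ in the other two variables. There are at least $d'^2/2$ of them.

Near any $(z',g,0)$, choose linear coordinates $(y_1,y_2)$ for $z'$ such that $G$ vanishes to order at most $r$ in $y_2$. By the Malgrange division theorem \cite[Theorem 7.5.6]{Ho}, each monomial, restricted to the graph of $f$, is locally a smooth multiple of $G$ plus $\sum_{i<r}a_i(y_1;g,t)y_2^i$, with smooth $a_i$. Finitely many such neighborhoods suffice. Expanding the $a_i$ in $y_1$, we approximate the monomials on $\Sigma'\cap\{g=0\}$, within $O(n^{-3d'})$, from a space of dimension at most $30rd'$. For a large fixed $d'$ we obtain a second polynomial vanishing on this set, and it is not divisible by $g$. By B\'ezout's theorem, $\Sigma'$ lies on $O(1)$ irreducible curves of degree $O(1)$.

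\emph{Step 3: curves other than lines.} Such a curve has a coordinate projection onto an irreducible plane curve of degree at least two, with fibers of bounded size. By \cite{BP}, an absolutely irreducible plane curve of degree $d\ge2$ has $O_{d,\eps}(n^{1/d+\eps})$ integer points in a square of side $n$. So these curves contribute $O(n^{3/5})$ points.

\emph{Step 4: lines.} We claim that there is $r'$ such that, along any line through a point of $\Sigma'$, some derivative of $H$ of order at most $r'$ has modulus $\gtrsim1/n$ on a segment of fixed length around that point.

If $H(\cdot;0)$ vanishes on a segment, then $z_0$ is not constant on it, since $\Gamma_\pm$ contain no segment. So the segment has the form $z'=A(1,z_0)$, with $F_1\circ A=F_1$ on an open cone. By Lemma~\ref{lem:curve} it lies on the diagonal $z'=(1,z_0)$. Analyticity and compactness thus prove the claim for all lines outside any fixed neighborhood of the diagonal.

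Lines near the diagonal occur only if $F$ and $\tilde F$ have the same sign. They have the form $z'=(1+B)(1,z_0)$ with a small matrix $B$, and $|B|\gtrsim t$ because $q'\ne q$. Since $\tilde{\mathcal F}-\mathcal F=O(t^2)$, on such a line
\[
H=\nabla F_1(1,z_0)\cdot B(1,z_0)+O(|B|^2),
\]
and this holds with all derivatives. If the first term vanished on an interval, then $e^{\eps B}$ would preserve $F_1$ on an open cone for all small $\eps$, and Lemma~\ref{lem:curve} would give $B=0$. Compactness in $B/|B|$ completes the proof of the claim.

The points of $\Sigma'$ are at least $1/n$ apart, and $\Sigma'$ has diameter $o(1)$. If $r'+1$ of them were collinear, divided differences would show that each derivative of $H$ of order $i\le r'$ is $O(n^{i-N})$ somewhere between them. For $N>r'+1$ this contradicts the claim. So each line contributes $O(1)$ points.
\end{proof}

\begin{thebibliography}{99}

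\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{BH} E. Bogomolny and E. Hugues, Semiclassical theory of flexural vibrations of plates, \emph{Phys. Rev. E} 57 (1998), 5404--5424.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem{BG} O. Bruno and J. Galkowski, Domains without dense Steklov nodal sets, \emph{J. Fourier Anal. Appl.} 26 (2020); arXiv:1908.03307.

\bibitem{CdV} Y. Colin de Verdi\`ere, Quasi-modes sur les vari\'et\'es riemanniennes, \emph{Invent. Math.} 43 (1977), 15--52.

\bibitem{EG} A. Enciso and J. E. Greilhuber, Non-density of nodal lines in the clamped plate problem, arXiv:2512.08030.

\bibitem{FS} J. Fr\"ohlich and T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, \emph{Comm. Math. Phys.} 88 (1983), 151--184.

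\bibitem{Ga} L. G\aa rding, On the asymptotic distribution of the eigenvalues and eigenfunctions of elliptic differential operators, \emph{Math. Scand.} 1 (1953), 237--255.

\bibitem{GFP} D. R. Grempel, S. Fishman and R. E. Prange, Localization in an incommensurate potential: an exactly solvable model, \emph{Phys. Rev. Lett.} 49 (1982), 833--836.

\bibitem{Ha} P. Habegger, Diophantine approximations on definable sets, \emph{Selecta Math.} 24 (2018), 1633--1675.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{KR} J. B. Keller and S. I. Rubinow, Asymptotic solution of eigenvalue problems, \emph{Ann. Physics} 9 (1960), 24--75.

\bibitem{KLM} O. Kuperman, Z. Lin and D. Mangoubi, A vibrating clamped plate resembles a vibrating membrane at high frequency, arXiv:2608.07872.

\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Quantum mechanics: non-relativistic theory}, 3rd ed., Pergamon, 1977.

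\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem{PW} J. Pila and A. J. Wilkie, The rational points of a definable set, \emph{Duke Math. J.} 133 (2006), 591--616.

\bibitem{Si} B. Simon, Almost periodic Schr\"odinger operators IV. The Maryland model, \emph{Ann. Physics} 159 (1985), 157--183.

\bibitem{Vo} G. Vodev, Transmission eigenvalue-free regions, \emph{Comm. Math. Phys.} 336 (2015), 1141--1166.

\bibitem{VN} S. V\~u Ng\d{o}c, Symplectic techniques for semiclassical completely integrable systems, in \emph{Topological methods in the theory of integrable systems}, Cambridge Scientific Publishers, 2006; arXiv:math/0407477.

\end{thebibliography}

\end{document}
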